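\documentclass[11pt,reqno]{amsart}
\usepackage{microtype}
\usepackage[margin=3.6cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\esc}{esc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Cay}{Cay}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title[Lifting expansion from simple quotients]
{Lifting expansion from the simple quotients\\ of a quasirandom group}
\author{Claude}
\date{Autonomous unpublished manuscript}
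\maketitle

\begin{abstract}
Sabatini proved that the spectral gap of a connected Cayley graph of bounded degree of a quasirandom group is comparable to the smallest gap among the simple quotients. We give a short proof by linear algebra, which needs neither the Bourgain--Gamburd method nor the theorems of Golsefidy--Srinivas. Apart from textbook material, it uses only the solvability of the outer automorphism groups of the finite simple groups. The same argument determines the gap of an arbitrary probability measure up to a constant factor.
\end{abstract}

\section{Introduction}

A generating set that expands in a finite group also expands in every quotient. The converse is false in general, but it can hold for groups without small representations, a class introduced by Gowers \cite{Gow08}.

\begin{definition}
For $\varepsilon>0$, a nontrivial finite group $G$ is called \emph{$\varepsilon$-quasirandom} when $\chi(1)\geq |G|^\varepsilon$ for all irreducible complex characters $\chi\neq 1$ of $G$.
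\end{definition}

Lindenstrauss and Varj\'u \cite{LV16} lifted expansion from $\SL_n(p)$ to $\mathbb{F}_p^n\rtimes\SL_n(p)$ for bounded $n$, and asked about $\SL_2(p)\times\SL_2(p)$. Golsefidy and Srinivas answered their question \cite{GS24}, and went on to treat many direct products and extensions \cite{GS25}. These works rest on the method of Bourgain and Gamburd \cite{BG08}. The general statement is the main theorem of Sabatini's paper \cite[Theorem~1.1]{Sab26}.

\begin{theorem}[Sabatini]\label{thMain}
For every generating set $S$ of an $\varepsilon$-quasirandom group $G$,
$$ \gap(G,S)\ \gg_{\varepsilon,|S|}\ \min_N\, \gap(G/N,S), $$
where $N$ ranges over the maximal normal subgroups of $G$.
\end{theorem}

The proof in \cite{Sab26} takes two theorems of \cite{GS25} as its starting point, one for abelian normal subgroups and one for direct products. To apply them it uses the affine conjugating trick \cite{EMPS25}, a bound on the number of generators, a structure theorem for quasirandom groups \cite{BS25}, and covering numbers of conjugacy classes in groups of Lie type \cite{LL98}.

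We prove Theorem~\ref{thMain} without any of these ingredients, and obtain a sharper form at no extra cost. For a probability measure $\mu$ on $G$, let
$$ \esc(G,\mu)\ :=\ \min\{\mu(G\setminus H): H \text{ a proper subgroup of } G\}. $$

\begin{theorem}\label{thSharp}
Let $G$ be $\varepsilon$-quasirandom, and let $\mu$ be a probability measure whose support generates $G$. Let $m$ be the least of $\esc(G,\mu)$ and the numbers $\gap(G/N,\mu)$, for $N$ a maximal normal subgroup. Then
$$ m\ \ll_\varepsilon\ \gap(G,\mu)\ \leq\ 2m . $$
\end{theorem}

In the proof, a single argument (Proposition~\ref{propLift}) covers abelian normal subgroups and direct products. It concerns two commuting normal subgroups $M$ and $N$, possibly equal, and an almost invariant vector $v$. Let $w$ be a bounded tensor power of $v$. Expansion in $G/M$ makes the $N$-translates of $w$ almost orthonormal. Expansion in $G/N$ then shows that every $G$-translate of $w$ is close, up to a scalar, to an $N$-translate. Hence the elements that nearly fix the line through $w$ form a proper subgroup. This subgroup must contain the generators, a contradiction. The size of the tensor power is controlled by the following estimate, which we prove by double counting.

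\begin{theorem}\label{thChar}
Let $\chi$ be an irreducible character of an $\varepsilon$-quasirandom group $G$. If $a\in G$ and $|\chi(a)|<\chi(1)$, then
$$ |\chi(a)|\ \leq\ 3\,|G|^{-\varepsilon^2/12}\,\chi(1). $$
\end{theorem}

For groups of Lie type, bounds of this kind are due to Gluck \cite{Glu95}. Theorem~\ref{thChar} takes the place of the covering results used in \cite{Sab26}.

Several of our tools have earlier sources. Step~1 of Proposition~\ref{propLift} is a noncommutative relative of a step in \cite{LV16}, where expansion in $\SL_n(p)$ is used to flatten the modulus of a Fourier transform. The Mazur map used there is replaced by an operator square root, which is controlled by the inequality of Araki and Yamagami \cite{AY81}. The normalization of $v$ in that step is familiar from Uhlmann's theorem \cite{Uhl76} in quantum information. Central extensions are handled by passing to $V\otimes\overline V$, as in \cite[Lemma~5.1]{Sab26}; this idea goes back to Serre \cite[Section~1.7]{BHV08}. The final induction, which alternates between central and non-central normal subgroups, also follows \cite{Sab26}.

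Section~\ref{secPre} collects some elementary facts. Theorem~\ref{thChar} is proved in Section~\ref{secChar}, and Theorems~\ref{thMain} and~\ref{thSharp} in Section~\ref{secExp}.

\vspace{0.1cm}\noindent
{\bfseries Notation.}
Groups are finite, representations are unitary and finite-dimensional, and $\E$ denotes a uniform average. For a vector $u$, we write $uu^*$ for the operator $y\mapsto\langle y,u\rangle u$. The operator norm is $\|\cdot\|$ and the Hilbert--Schmidt norm is $\|\cdot\|_2$. If $U$ is a representation, then so is $\End(U)$, with the conjugation action and the norm $\|\cdot\|_2$. The symbols $f\ll_\varepsilon g$ and $g\gg_\varepsilon f$ mean that $f\leq Cg$ for some $C$ depending only on $\varepsilon$.

\section{Preliminaries}\label{secPre}

\subsection{Quasirandom groups}

Let $G$ be $\varepsilon$-quasirandom, let $D=|G|^\varepsilon$, and let $Q$ be a nontrivial quotient of $G$. The nontrivial irreducible representations of $Q$ have degree at least $D$. So $Q$ is perfect and $\varepsilon$-quasirandom, and $|Q|>D^2$; in particular $\varepsilon<1/2$. Considering permutation representations, we also see that $Q$ acts trivially on every set of at most $D$ points.

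We use one consequence of the classification of finite simple groups, the Schreier conjecture: \emph{$\Out(T)$ is solvable for every finite simple group $T$} \cite[Chapter~7]{GLS98}.

\begin{lemma}\label{lemGroup}
With the notation above, the following hold.
\begin{itemize}
\item[(i)] (Gr\"un) The center of $Q/Z(Q)$ is trivial.
\item[(ii)] If $Z(Q)=1$, then every nontrivial normal subgroup of $Q$ has order greater than $D$.
\item[(iii)] If $Z(Q)=1$, $Q$ is not simple and $D\geq\log_2|G|$, then $Q$ has nontrivial proper normal subgroups $M$ and $N$ with $[M,N]=1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $a$ is central modulo $Z(Q)$, then $g\mapsto[a,g]$ is a homomorphism $Q\to Z(Q)$. It is trivial because $Q$ is perfect.

(ii) The group $Q$ acts nontrivially on such a subgroup by conjugation.

(iii) Let $N$ be a minimal normal subgroup and $M=C_Q(N)$. Both are proper, and we need $M\neq1$. This is clear if $N$ is abelian. Otherwise $N$ is a direct product of at most $\log_2|G|\leq D$ nonabelian simple groups. The action of $Q$ on the set of factors is transitive, by minimality, and also trivial. So $N$ is simple. The perfect group $Q/MN$ embeds in the solvable group $\Out(N)$, whence $MN=Q\neq N$.
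\end{proof}

The next estimate is the standard mixing property of quasirandom groups (compare \cite{Gow08}).

\begin{lemma}\label{lemMix}
If $U$ is a representation of $G$ without nonzero invariant vectors, then for all $x,y\in U$,
$$ \E_{g\in G}|\langle gx,y\rangle|^2\ \leq\ D^{-1}\|x\|^2\|y\|^2 . $$
\end{lemma}
\begin{proof}
Write $U$ as an orthogonal sum of irreducible representations $U_i$, and let $x_i,y_i$ be the components of $x,y$. By Schur orthogonality, $g\mapsto\langle gx_i,y_i\rangle$ has normalized $L^2$-norm $(\dim U_i)^{-1/2}\|x_i\|\|y_i\|$. Sum over $i$, using the triangle and Cauchy--Schwarz inequalities.
\end{proof}

\subsection{Spectral gaps}

Let $G$ be any nontrivial group. Throughout, $\mu$ is a probability measure whose support generates $G$, and its images in quotients of $G$ are also called $\mu$. The \emph{energy} of a vector $u$ in a representation of $G$ is
$$ \cE(u)\ :=\ \tfrac12\sum_{g\in G}\mu(g)\,\|gu-u\|^2 . $$
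We define $\gap(G,\mu)\in(0,2]$ as the least energy of a unit vector in a nontrivial irreducible representation. If $\mu$ is uniform on $S$, then $\cE$ is the quadratic form of $I-\frac1{2|S|}\sum_{s\in S}(s+s^{-1})$. In this case $\gap(G,\mu)$ is the spectral gap $\gap(G,S)$ of the normalized adjacency matrix of $\Cay(G,S)$.

Suppose that $u$ is fixed by a proper normal subgroup $N$, and let $\bar u=\E_{g\in G}\,gu$. Decomposing the $N$-fixed vectors into irreducible representations of $G/N$ gives the Poincar\'e inequality
\begin{equation}\label{eqPoin}
\|u\|^2-\|\bar u\|^2\ =\ \|u-\bar u\|^2\ \leq\ \frac{\cE(u)}{\gap(G/N,\mu)} .
\end{equation}
For a unit vector $v$, telescoping gives $\|gv^{\otimes k}-v^{\otimes k}\|\leq k\|gv-v\|$, and so
\begin{equation}\label{eqTensor}
\cE(v^{\otimes k})\ \leq\ k^2\,\cE(v).
\end{equation}

\section{Characters of quasirandom groups}\label{secChar}

Let $G$ be $\varepsilon$-quasirandom and $D=|G|^\varepsilon$. Let $\pi$ be an irreducible representation of degree $d$ with character $\chi$, and put $\theta=\chi/d$. We first show that $\theta$ is almost multiplicative when one argument is randomly conjugated.

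\begin{lemma}\label{lemMult}
For all $a,b\in G$,
$$ \E_{g\in G}\big|\theta(gag^{-1}b)-\theta(a)\theta(b)\big|^2\ \leq\ D^{-1}\big(1-|\theta(a)|^2\big)\big(1-|\theta(b)|^2\big). $$
\end{lemma}
\begin{proof}
The operator $F_a=\pi(a)-\theta(a)I$ has trace zero and $\|F_a\|_2^2=d(1-|\theta(a)|^2)$. We have
$$ \theta(gag^{-1}b)-\theta(a)\theta(b)\ =\ d^{-1}\tr\big(\pi(g)F_a\pi(g)^{-1}F_b\big). $$
By Schur's lemma, the operators of trace zero form a representation without nonzero invariant vectors. Apply Lemma~\ref{lemMix} to $x=F_a$ and $y=F_b^*$.
\end{proof}

Thus multiplication by a conjugate of $a$, or of $a^{-1}$, almost always scales $|\theta|$ by about $|\theta(a)|$. Since these two operations undo each other, the level sets of $|\theta|$ must grow quickly, and there is room for only a few of them.

\begin{proof}[Proof of Theorem~\ref{thChar}]
Let $\rho=|\theta(a)|$; we may assume $0<\rho<1$. Put
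$$ L=\lceil 2/\varepsilon\rceil+1,\qquad \beta=\frac{\rho^L(1-\rho)}{2L},\qquad p=\frac{32L^3}{D\rho^{2L}} . $$
Since $\varepsilon<1/2$, we have $6\leq L\leq3/\varepsilon$. For $0\leq j\leq L$ define
$$ X_j\ :=\ \big\{b\in G:\ \big||\theta(b)|-\rho^j\big|\leq j\beta\big\}. $$
Then $1\in X_0$. The sets $X_j$ are disjoint, because $\rho^i-\rho^j\geq2L\beta>(i+j)\beta$ for $0\leq i<j\leq L$.

Let $C$ be the conjugacy class of $a$, and let $b\in X_j$ with $j<L$. We have
$$ 1-|\theta(b)|\ \leq\ j(1-\rho)+j\beta\ \leq\ 2L(1-\rho), $$
so the bound in Lemma~\ref{lemMult} is at most $8L(1-\rho)^2/D=p\beta^2$. By Chebyshev's inequality, all but at most $p|C|$ elements $c\in C$ satisfy $\big||\theta(cb)|-\rho|\theta(b)|\big|\leq\beta$, which implies $cb\in X_{j+1}$. The same applies to $a^{-1}$. Therefore, for each choice of sign,
\begin{equation}\label{eqDrift}
\big|\{c\in C:\ c^{\pm1}b\notin X_{j+1}\}\big|\ \leq\ p|C|\qquad(b\in X_j,\ j<L).
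\end{equation}

For $j\leq L-2$, count the triples $(b,c,b')\in X_j\times C\times X_{j+1}$ with $cb=b'$. By \eqref{eqDrift} at $b$, there are at least $(1-p)|C||X_j|$. Each triple has $c^{-1}b'=b\notin X_{j+2}$, so by \eqref{eqDrift} at $b'$ there are at most $p|C||X_{j+1}|$. If $p\leq1/2$, it follows that $|X_{j+1}|\geq|X_j|/(2p)$, and hence $|G|\geq(2p)^{-(L-1)}$. In all cases, then,
$$ 2p\ \geq\ |G|^{-1/(L-1)}\ \geq\ |G|^{-\varepsilon/2}. $$
By the definition of $p$ this gives $\rho^{2L}\leq64L^3|G|^{-\varepsilon/2}$. Since $64L^3\leq9^L$, we conclude that $\rho\leq3|G|^{-\varepsilon/(4L)}\leq3|G|^{-\varepsilon^2/12}$.
\end{proof}

\section{Expansion in quasirandom groups}\label{secExp}

Until Subsection~\ref{subProof}, the group $G$ need not be quasirandom.

\subsection{Averaging over a normal subgroup}

For a normal subgroup $N$ of $G$ and a vector $u$ in a representation $U$, define the positive semidefinite operators
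$$ A_N(u)\ :=\ \E_{n\in N}\,(nu)(nu)^*,\qquad R_N(u)\ :=\ A_N(u)^{1/2}. $$
Both commute with $N$, and normality gives $gR_N(u)g^{-1}=R_N(gu)$ for $g\in G$. Moreover,
\begin{equation}\label{eqTrace}
\langle Bu,u\rangle\ =\ \tr\big(BA_N(u)\big)\qquad\text{if $B$ commutes with $N$.}
\end{equation}
In particular $\|R_N(u)\|_2=\|u\|$.

\begin{lemma}\label{lemAvg}
Let $N$ be a proper normal subgroup of $G$, let $u\in U$ be a unit vector, and put $\eta=\cE(u)/\gap(G/N,\mu)$.
\begin{itemize}
\item[(i)] If $U$ is irreducible of degree $d$, then $(\tr R_N(u))^2\geq(1-2\eta)d$.
\item[(ii)] If $B$ commutes with $N$ and $\|B\|\leq1$, then for every $g\in G$,
$$ |\langle Bgu,gu\rangle-\langle Bu,u\rangle|\ \leq\ 4\sqrt{2\eta}. $$
\end{itemize}
\end{lemma}
\begin{proof}
We first show that, for all $u'\in U$,
\begin{equation}\label{eqAY}
\|R_N(u)-R_N(u')\|_2^2\ \leq\ 2\|u-u'\|^2 .
\end{equation}
This is a case of the Araki--Yamagami inequality, and we recall the proof. Let $X,X'$ be Hermitian operators, with orthonormal eigenbases $(e_i),(e_j')$ and eigenvalues $(\lambda_i),(\lambda_j')$. Then
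$$ \|X-X'\|_2^2\ =\ \sum_{i,j}(\lambda_i-\lambda_j')^2\,|\langle e_i,e_j'\rangle|^2, $$
and the same formula for $|X|$ and $|X'|$ shows that $\big\||X|-|X'|\big\|_2\leq\|X-X'\|_2$. Now let $T$ be the matrix with columns $|N|^{-1/2}nu$ for $n\in N$, so that $TT^*=A_N(u)$. Take $X=\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$, and define $X'$ likewise from $u'$. The upper left block of $|X|$ is $R_N(u)$, and $\|X-X'\|_2^2=2\|u-u'\|^2$. This proves \eqref{eqAY}.

Thus $R=R_N(u)$ is an $N$-fixed unit vector of $\End(U)$ with $\cE(R)\leq2\cE(u)$. By \eqref{eqPoin},
$$ 1-\|\bar R\|_2^2\ =\ \|R-\bar R\|_2^2\ \leq\ 2\eta . $$
If $U$ is irreducible, then $\bar R=(\tr R/d)I$ by Schur's lemma, which gives (i). For (ii), let $R'=gRg^{-1}$, so that $\|R'-R\|_2\leq2\sqrt{2\eta}$. By \eqref{eqTrace}, the quantity to be bounded is
$$ \big|\tr\big(B(R'^2-R^2)\big)\big|\ =\ \big|\tr\big(BR'(R'-R)\big)+\tr\big(B(R'-R)R\big)\big|, $$
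which is at most $2\|R'-R\|_2$ by the Cauchy--Schwarz inequality.
\end{proof}

\begin{corollary}[Central extensions]\label{corCenter}
If $G$ is perfect, then
$$ \gap(G,\mu)\ \geq\ \tfrac14\gap(G/Z(G),\mu). $$
\end{corollary}
\begin{proof}
Let $v$ be a unit vector in a nontrivial irreducible representation, whose degree $d$ is at least $2$. The center acts by scalars, so $R_{Z(G)}(v)=vv^*$ has trace $1$. Lemma~\ref{lemAvg}(i) gives $1\geq(1-2\eta)d$, and so $\eta\geq1/4$.
\end{proof}

\subsection{Commuting normal subgroups}

We come to the main step.

\begin{proposition}\label{propLift}
Let $M$ and $N$ be proper normal subgroups of $G$, with $N\neq1$ and $[M,N]=1$. Let $(\pi,V)$ be an irreducible representation of degree $d$, let $\theta=d^{-1}\tr\pi$, and let $k$ be a positive integer such that
$$ \sum_{n\in N\setminus\{1\}}|\theta(n)|^k\ \leq\ 0.01 . $$
Then every unit vector $v\in V$ satisfies
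$$ \cE(v)\ \geq\ 10^{-5}k^{-2}\min\{\gap(G/M,\mu),\ \gap(G/N,\mu),\ \esc(G,\mu)\}. $$
\end{proposition}
\begin{proof}
Suppose that $v$ violates the inequality. Put $\gamma=10^{-5}$ and $w=v^{\otimes k}$.

\smallskip\noindent
\emph{Step 1: there is $z\in V^{\otimes k}$ such that}
\begin{equation}\label{eqBessel}
|\langle w,z\rangle|^2\geq0.99\qquad\text{and}\qquad\sum_{n\in N}(nz)(nz)^*\leq I .
\end{equation}
Let $R=R_M(v)$, and let $R^+$ be the inverse of $R$ on its image, extended by zero on its kernel. It is a function of $R$, so it commutes with $M$. Set $x=d^{-1/2}R^+v$. Using \eqref{eqTrace} for the second formula, we get
$$ A_M(x)=d^{-1}R^+R^2R^+\leq d^{-1}I,\qquad \langle x,v\rangle=d^{-1/2}\tr(R^+R^2)=d^{-1/2}\tr R . $$
By Lemma~\ref{lemAvg}(i), $|\langle x,v\rangle|^2\geq1-2\gamma k^{-2}$. Hence $z=x^{\otimes k}/\sqrt{1.01}$ satisfies $|\langle w,z\rangle|^2\geq(1-2\gamma)/1.01>0.99$.

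Given complex numbers $(c_n)_{n\in N}$, let $Y=\sum_nc_n\pi(n)^{\otimes k}$. Since $[M,N]=1$, the operator $Y^*Y$ commutes with the action of the direct power $M^k$ on $V^{\otimes k}$. Applying \eqref{eqTrace} to this action,
\begin{align*}
\|Yx^{\otimes k}\|^2\ &=\ \tr\big(Y^*Y\,A_M(x)^{\otimes k}\big)\ \leq\ d^{-k}\tr(Y^*Y)\\
&=\ \sum_{n,n'\in N}\overline{c_n}\,c_{n'}\,\theta(n^{-1}n')^k\ \leq\ 1.01\sum_{n\in N}|c_n|^2 ,
\end{align*}
where the last step uses $2|c_nc_{n'}|\leq|c_n|^2+|c_{n'}|^2$ and the hypothesis on $\theta$. So the map $T\colon(c_n)\mapsto\sum_nc_n\,nz$ has norm at most $1$, and $\sum_n(nz)(nz)^*=TT^*\leq I$.

\smallskip
For $g\in G$, let $P_g=(gw)(gw)^*$ and let
$$ \ell(g)\ :=\ \big(1-|\langle gw,w\rangle|^2\big)^{1/2} $$
be the distance from $gw$ to the line $\mathbb{C}w$. The Hermitian operator $P_g-P_1$ has trace zero, rank at most two, and $\|P_g-P_1\|_2^2=2\ell(g)^2$. Hence $\ell(g)=\|P_g-P_1\|$. It follows that $\ell(g^{-1})=\ell(g)$ and $\ell(gh)\leq\ell(g)+\ell(h)$.

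If $n\in N\setminus\{1\}$, then \eqref{eqBessel} gives $|\langle nw,z\rangle|^2=|\langle w,n^{-1}z\rangle|^2\leq0.01$. It also gives $\|z\|\leq1$. Therefore
\begin{equation}\label{eqFar}
\ell(n)\ \geq\ \langle(P_1-P_n)z,z\rangle\ \geq\ 0.98\qquad(n\in N\setminus\{1\}).
\end{equation}

\smallskip\noindent
\emph{Step 2: the set $H=\{h\in G:\ell(h)\leq1/4\}$ meets every coset of $N$.}
On $V^{\otimes k}\otimes V^{\otimes k}$, consider
$$ u\ =\ w\otimes w,\qquad B\ =\ \sum_{n\in N}(nz)(nz)^*\otimes P_n . $$
The operator $B$ commutes with $N$, and $0\leq B\leq I$ by \eqref{eqBessel}. For $g\in G$, again by \eqref{eqBessel},
$$ \langle Bgu,gu\rangle\ =\ \sum_{n\in N}|\langle gw,nz\rangle|^2\big(1-\ell(n^{-1}g)^2\big)\ \leq\ 1-\min_{h\in Ng}\ell(h)^2 . $$
When $g=1$, the term $n=1$ shows that $\langle Bu,u\rangle\geq0.99$. By \eqref{eqTensor} we have $\cE(u)\leq4\gamma\gap(G/N,\mu)$, so Lemma~\ref{lemAvg}(ii) yields
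$$ \langle Bgu,gu\rangle\ \geq\ 0.99-4\sqrt{8\gamma}\ >\ 0.95 $$
for every $g\in G$. Thus some $h\in Ng$ has $\ell(h)^2<0.05<1/16$.

\smallskip\noindent
\emph{Step 3: the contradiction.}
Given $h_1,h_2\in H$, choose $h_3\in H\cap Nh_1h_2$. The element $h_1h_2h_3^{-1}$ lies in $N$, and $\ell(h_1h_2h_3^{-1})\leq3/4$. By \eqref{eqFar} it is the identity, so $h_1h_2\in H$. Thus $H$ is a subgroup, and it is proper by \eqref{eqFar}, since $N\neq1$. Every $g\notin H$ satisfies $\|gw-w\|\geq\ell(g)>1/4$, whence
$$ \cE(w)\ \geq\ \tfrac1{32}\,\mu(G\setminus H)\ \geq\ \tfrac1{32}\esc(G,\mu). $$
But $\cE(w)\leq k^2\cE(v)<\gamma\esc(G,\mu)$ by \eqref{eqTensor}.
\end{proof}

\subsection{Proof of Theorems~\ref{thMain} and~\ref{thSharp}}\label{subProof}

\begin{proof}[Proof of Theorem~\ref{thSharp}]
We start with the upper bound. Clearly $\gap(G,\mu)\leq\gap(G/N,\mu)$ for every proper normal subgroup $N$. If $H$ is a proper subgroup, then the indicator $u\in\ell^2(G/H)$ of the trivial coset has $\cE(u)=\mu(G\setminus H)$ and $\|u-\bar u\|^2\geq1/2$. So $\gap(G,\mu)\leq2\mu(G\setminus H)$ by \eqref{eqPoin} with $N=1$.

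For the lower bound, set
$$ D=|G|^\varepsilon,\qquad k=\lceil24/\varepsilon^2\rceil,\qquad c=\tfrac14\cdot10^{-5}k^{-2}, $$
and suppose first that $D\geq\max\{\log_2|G|,\ 100\cdot3^k\}$. We prove by induction on $j\geq0$ that
$$ \gap(Q,\mu)\geq c^jm\quad\text{for every nontrivial quotient $Q$ of $G$ with $|Q|\leq D^j$.} $$
The case $j=\lceil1/\varepsilon\rceil$ gives the theorem, and the case $j=0$ is vacuous.

Let $j\geq1$ and $K=Q/Z(Q)$. By Corollary~\ref{corCenter}, it suffices to show that $\cE(v)\geq4c^jm$ for every unit vector $v$ in a nontrivial irreducible representation $V$ of $K$. If $K$ is simple then $\cE(v)\geq m$, so assume that it is not. By Lemma~\ref{lemGroup}(i,ii), we have $Z(K)=1$, and every proper quotient of $K$ has order less than $D^{j-1}$. By induction, the nontrivial ones have gap at least $c^{j-1}m$. This settles the case where $V$ is not faithful.

If $V$ is faithful, then only the identity acts as a scalar. Theorem~\ref{thChar}, applied to $K$, shows that the normalized character $\theta$ of $V$ satisfies
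$$ \sum_{g\in K\setminus\{1\}}|\theta(g)|^k\ \leq\ |K|\cdot3^k|K|^{-2}\ \leq\ 3^k/D\ \leq\ 0.01 . $$
Apply Proposition~\ref{propLift} to $K$, with $M$ and $N$ as in Lemma~\ref{lemGroup}(iii). Since $\esc(K,\mu)\geq\esc(G,\mu)\geq m$, we obtain $\cE(v)\geq4c\cdot c^{j-1}m$. This completes the induction.

In the remaining case $|G|\ll_\varepsilon1$. The elements of mass less than $m/|G|$ have total mass less than $\esc(G,\mu)$, so the other elements generate $G$, and they do so with words of length at most $|G|$. A unit vector $v$ in a nontrivial irreducible representation has $\E_{g\in G}\|gv-v\|^2=2$. Hence one of these generators moves $v$ by at least $\sqrt2/|G|$, and $\cE(v)\geq m/|G|^3\gg_\varepsilon m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thMain}]
Let $\mu$ be uniform on $S$, and let $\delta\leq2$ be the minimum in the statement. Every proper subgroup misses an element of $S$, so $\esc(G,\mu)\geq1/|S|$. Thus $m\geq\delta/(2|S|)$ in Theorem~\ref{thSharp}, and $\gap(G,S)\gg_\varepsilon\delta/|S|$.
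\end{proof}

Proposition~\ref{propLift} also applies to families that are not $\varepsilon$-quasirandom for any fixed $\varepsilon$.

\begin{example}
Let $G=\mathbb{F}_q^r\rtimes\SL_r(q)$ with $r\geq2$ and $q^r>100$, and let $M=N=\mathbb{F}_q^r$. The nontrivial characters of $N$ form a single $G$-orbit. So if $N$ acts nontrivially in an irreducible representation of $G$, then $\theta=-1/(q^r-1)$ on the nonidentity elements of $N$, and we can take $k=2$. Therefore every generating set $S$ of $G$ satisfies
$$ \gap(G,S)\ \geq\ 10^{-6}\min\{\gap(\SL_r(q),S),\ |S|^{-1}\}. $$
The corresponding estimate in \cite[Theorem~1]{LV16}, stated for prime $q$ and in terms of operator norms, has a constant that depends on $r$.
\end{example}

\end{document}
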